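# A short proof of the Zhu correspondence for (V,T)-modules, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanabe introduced $(V,T)$-modules over a vertex algebra $V$ and related them to explicit algebras $A^T_m(V)$ and bimodules $A^T_{n,m}(V)$. We give a short proof of his main theorem. The relations, the products and the module axiom are all read off from the expansions of one rational function at $0$, $1$ and $\infty$. Beyond the vacuum axioms, the only vertex algebra identity used is skew-symmetry.

The original proof uses a bound on pole orders, which it asserts for all $(V,T)$-modules. We show that this bound is not automatic and that the theorem fails without it. We prove the theorem for exactly those modules for which it is true.

## 1. Introduction

### 1.1. Setting

Fix a positive integer $T$. Put $\Gamma=\frac1T\mathbb Z$ and $\Gamma_+=\frac1T\mathbb Z_{\ge0}$. The letters $m,n,p$ denote elements of $\Gamma_+$.

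As in [T], $V=\bigoplus_{i\ge\Delta}V_i$ is a complex vertex algebra with $\Delta\in\mathbb Z_{\le 0}$, $\mathbf 1\in V_0$ and $a_jV_i\subset V_{\operatorname{wt}a+i-j-1}$. Put $Dv=v_{-2}\mathbf 1$. Throughout, $a,b\in V$ are homogeneous of weights $\alpha,\beta$, and
$$N=N(\alpha,\beta)=\alpha+\beta-\Delta .$$
Thus $a_jb=0$ for $j\ge N$. Definitions made for homogeneous vectors are extended linearly.

A **$(V,T)$-module** [T, Definition 2.1] is a vector space $W$ with a linear map $Y_W:V\to\operatorname{Hom}(W,W((x^{1/T})))$ such that $Y_W(\mathbf 1,x)=\mathrm{id}$ and the following holds.

> **(M)** For all $a,b$ and $w\in W$ there are an integer $K$ and
> $$F\in (x-y)^{-K}\,W[[x^{1/T},y^{1/T}]][x^{-1},y^{-1}]$$
> whose expansions for $|x|\gg|y|$, for $|y|\gg|x|$ and for $|y|\gg|x-y|$ are, respectively,
> $$Y_W(a,x)Y_W(b,y)w,\qquad Y_W(b,y)Y_W(a,x)w,\qquad Y_W(Y(a,x-y)b,y)w .$$

We call $W$ **bounded** if one can always take $K=N$. All $(V,1)$-modules are bounded. So are all direct sums of twisted modules for grading-preserving automorphisms of order dividing $T$ (§6.1).

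Write $Y_W(a,x)=\sum_{k\in\Gamma}a(k)x^{k-\alpha}$, and put
$$\Omega_m(W)=\{w\in W: v(k)w=0\text{ for all }v\in V,\ k<-m\}.$$
A module is **graded** if $M=\bigoplus_{n\in\Gamma_+}M(n)$ with $v(k)M(n)\subset M(n+k)$, where components of negative degree are zero. A graded module is **simple** if it is nonzero and has no nonzero proper graded submodule. As usual, the grading of a nonzero module can be shifted so that $M(0)\neq0$.

Tanabe defines products $*_{n,p,m}$ on $V$ and subspaces $O_{n,m}\subset V$. We define them in §2 and check in §5 that our definitions agree with his. Put
$$A_{n,m}=A^T_{n,m}(V)=V/O_{n,m},\qquad A_m=A_{m,m},\qquad A_{-1/T}=0 .$$

### 1.2. Results

**Theorem A.**

1. The product $*_{m,m,m}$ makes $A_m$ a unital associative algebra. The products $*_{n,n,m}$ and $*_{n,m,m}$ make $A_{n,m}$ an $A_n$-$A_m$-bimodule. The identity of $V$ induces a surjective homomorphism $A_m\to A_{m-1/T}$.
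2. For every $A_m$-module $U$, the space
$$M(U)=\bigoplus_{n\in\Gamma_+}A_{n,m}\otimes_{A_m}U$$
is a bounded graded $(V,T)$-module with $M(U)(m)=U$. On the component of degree $p$ the action is $a(n-p)(b\otimes u)=(a*_{n,p,m}b)\otimes u$. If $U$ does not factor through $A_{m-1/T}$, then $M(U)(0)\ne0$.
3. If $W$ is a bounded $(V,T)$-module, then $v\mapsto v(0)$ makes $\Omega_m(W)$ an $A_m$-module. Every $A_m$-homomorphism $U\to\Omega_m(W)$ extends uniquely to a homomorphism $M(U)\to W$.
4. The map $M\mapsto M(m)$ is a bijection between the isomorphism classes of simple bounded graded modules with $M(0)\neq0\ne M(m)$ and those of simple $A_m$-modules that do not factor through $A_{m-1/T}$. In particular, simple $A_0$-modules correspond bijectively to simple bounded graded modules with $M(0)\ne0$.

This is the main theorem of [T] (Theorems 4.5 and 5.13 and Corollary 5.14), with two necessary corrections.

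First, the word "bounded" does not occur in [T]. Remark 2.6 there asserts a pole bound that would make every $(V,T)$-module bounded, and the proof relies on it. That remark is false for $T>1$. Theorem B below shows that parts 3 and 4 are false without boundedness, and that this hypothesis excludes no case in which their conclusions hold.

Second, for $m>0$ one needs $M(m)\neq0$ in part 4, as is known for $T=1$ (see [BVY]). For example, if $V=\mathbb C\mathbf 1$, then every $A_m$ equals $\mathbb C$. So for $m>0$ every $A_m$-module factors through $A_{m-1/T}$, although a simple graded module exists.

**Theorem B.**

1. A simple graded $(V,T)$-module $M$ with $M(m)\ne0$ is bounded if and only if $v\mapsto v(0)$ makes $M(m)$ an $A_m$-module.
2. Let $W$ be any $(V,T)$-module and $U$ an $A_m$-module. Let $\sigma:U\to\Omega_m(W)$ be linear, with $\sigma(vu)=v(0)\sigma(u)$ for all $v\in V$ and $u\in U$. Then $\sigma$ extends to a homomorphism $M(U)\to W$ if and only if $\sigma(U)$ generates a bounded submodule.
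3. Let $V$ be the rank one Heisenberg vertex operator algebra, $T=2$ and $m=0$. Then there are a simple graded module as in part 1 that is not bounded, and a map $\sigma$ as in part 2 that does not extend.

References to [T] use the arXiv version. I have not compared it with the printed text.

### 1.3. Previous work and what is new

The correspondence for $T=1$ and $m=0$ is due to Zhu [Z]. Dong, Li and Mason treated higher levels and twisted modules [DLM1–3]. Dong and Jiang introduced the bimodules and the construction $M(U)$ [DJ1, DJ2]. Tanabe [T], building on [MT], removed the automorphism.

For ordinary modules, or for a fixed automorphism, there are later approaches through enveloping algebras [He, X2], matrix algebras [Hu], $\phi$-coordinated modules [X1] and regular representations [L2, YZ]. In that setting, [YZ] also shows that some of the defining relations are redundant, a question we do not address. For $(V,T)$-modules I know of no proof other than Tanabe's.

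His proof develops a generalized Jacobi identity with $T$ auxiliary operator families and evaluates a block determinant of binomial coefficients. It then proves a product formula, a commutator formula and two associativity formulas separately, using computations and binomial identities from [DJ1, DJ2].

Here all these steps are replaced by Lemma 1, which is finite-dimensional duality together with the substitution $x\mapsto1/x$. The proof of Theorem A is §§2–4, and §5 translates the definitions. No result of the works above is used. This proof and Theorem B are the new contributions. The proof also yields an isomorphism of categories (Proposition 4) and an intrinsic description (12) of $O_{n,m}$.

Several ideas are borrowed:

- Expressing the axioms by rational functions is classical [FHL].
- Describing the dual of a Zhu-type quotient by pole conditions is an idea of Li; see [L2, YZ].
- Arranging all the products in one matrix algebra follows Huang [Hu].
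- The last step is the standard idempotent argument [G, §6.2].

## 2. The algebra

### 2.1. Three expansions

Let $R=\mathbb C[x^{\pm1/T},(x-1)^{-1}]$, a ring of rational functions of $t=x^{1/T}$. Laurent expansion at $t=\infty$, $t=0$ and $t=1$ gives injective maps
$$\iota_\infty:R\to\mathbb C((x^{-1/T})),\qquad \iota_0:R\to\mathbb C((x^{1/T})),\qquad \iota_1:R\to\mathbb C((z)).$$
The last uses the local coordinate $z=x-1$, so $\iota_1x^k=(1+z)^k$.

For any vector space $W$ these maps remain injective on $W\otimes R$, as one sees by applying linear functionals on $W$. Applying this to $W/W'$ gives:

> **(I)** If one expansion of $f\in W\otimes R$ has all its coefficients in a subspace $W'$, then $f\in W'\otimes R$.

For $K\in\mathbb Z$ put
$$R^K=(x-1)^{-K}\mathbb C[x^{\pm1/T}],\qquad R^K_{n,m}=(x-1)^{-K}\operatorname{span}\{x^k:k\in\Gamma,\ -m\le k\le n+K\}.$$
An element $f\in W\otimes R^K$ lies in $W\otimes R^K_{n,m}$ exactly when $\iota_\infty f$ has only exponents $\le n$ and $\iota_0f$ has only exponents $\ge-m$.

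### 2.2. Definitions

Fix $\alpha,\beta,n,m$. For $P\in\mathbb C[z^{\pm1}]$ and $f\in R$ put
$$a_Pb=\operatorname{Res}_zP(z)Y(a,z)b,\qquad \langle P,f\rangle=\operatorname{Res}_zP(z)(1+z)^{-\alpha}\iota_1f .$$
Let $I\subset\mathbb C[z^{\pm1}]$ be the annihilator of $R^N_{n,m}$. Since $R^N_{n,m}$ is finite-dimensional and $\iota_1$ is injective, the pairing gives
$$\mathbb C[z^{\pm1}]/I\;\cong\;(R^N_{n,m})^*. \tag{1}$$
So we can choose Laurent polynomials $\Phi_p$ such that
$$\iota_\infty f=\sum_{p\in\Gamma_+}\langle\Phi_p,f\rangle\,x^{n-p}\qquad\text{for all } f\in R^N_{n,m}. \tag{2}$$
Both $I$ and $\Phi_p$ depend on $\alpha,\beta,n,m$. Any choice of $\Phi_p$ will do. Define
$$a*_{n,p,m}b=a_{\Phi_p}b .$$

Let $O^0_{n,m}$ be spanned by all $Da+(\alpha+m-n)a$. Let $O^1_{n,m}$ be spanned by all $a_Pb$ with $a,b$ homogeneous and $P\in I$. Put $O'_{n,m}=O^0_{n,m}+O^1_{n,m}$.

Let $\mathcal V$ be the space of $\Gamma_+\times\Gamma_+$ matrices over $V$ with finitely many nonzero entries. Write $[v]_{nm}$ for the matrix whose only entry is $v$, in position $(n,m)$. Give $\mathcal V$ the nonassociative product
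$$[a]_{np}[b]_{p'm}=\delta_{p,p'}\,[a*_{n,p,m}b]_{nm}.$$
Let $\mathcal S$ be the span of all associators $(A,B,C)=(AB)C-A(BC)$, and let $\mathcal O'=\bigoplus[O'_{n,m}]_{nm}$. Define the spaces $O_{n,m}$ by
$$\mathcal O=\bigoplus_{n,m}[O_{n,m}]_{nm}=\mathcal O'+\mathcal V\mathcal S+(\mathcal V\mathcal O')\mathcal V. \tag{3}$$
This is [T, Definition 4.2] in matrix notation.

### 2.3. The key lemma

**Lemma 1.** *Let $\lambda:V\to W$ be a linear map to a vector space. Then $\lambda(O^1_{n,m})=0$ if and only if, for all $a,b$, there is $f_{a,b}\in W\otimes R^N_{n,m}$ with*
$$\iota_1f_{a,b}=(1+z)^\alpha\lambda(Y(a,z)b). \tag{4}$$
*In that case*
$$\iota_\infty f_{a,b}=\sum_p\lambda(a*_{n,p,m}b)\,x^{n-p}. \tag{5}$$
*If also $\lambda(O^0_{n,m})=0$, then*
$$\iota_0f_{a,b}=\sum_p\lambda(b*_{n,p,m}a)\,x^{p-m}. \tag{6}$$

*Proof.* Equation (4) says that $\lambda(a_Pb)=\langle P,f_{a,b}\rangle$ for all $P$. By (1), such an $f_{a,b}$ exists exactly when the map $P\mapsto\lambda(a_Pb)$ vanishes on $I$. Taking $P=\Phi_p$ and using (2) gives (5).

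Now suppose $\lambda(O^0_{n,m})=0$ as well, and put $d=n-m$. For homogeneous $v$ we have $\lambda(Dv)=(d-\operatorname{wt}v)\lambda(v)$. Since $D$ raises weights by one, iteration gives
$$\lambda(e^{zD}v)=(1+z)^{d-\operatorname{wt}v}\lambda(v).$$
Put $z'=-z/(1+z)$, so that $1+z'=(1+z)^{-1}$. Skew-symmetry, $Y(a,z)b=e^{zD}Y(b,-z)a$, now gives
$$(1+z)^\alpha\lambda(Y(a,z)b)=\sum_j(1+z)^{d-\beta+j+1}(-z)^{-j-1}\lambda(b_ja)=(1+z)^d(1+z')^\beta\lambda(Y(b,z')a).$$
Since $\iota_1$ is injective, this means
$$f_{a,b}(x)=x^{d}f_{b,a}(1/x).$$
Hence (5) for $f_{b,a}$ is (6) for $f_{a,b}$. ∎

For $a=\mathbf 1$ we have $N\ge0$, so $1\in R^N_{n,m}$. Taking $f=1$ in (2) gives $\operatorname{Res}_z\Phi_p=\delta_{n,p}$. Also, if $\lambda$ is the projection $V\to V/O'_{n,m}$, then $f_{\mathbf 1,b}$ is the constant $\lambda(b)$, and we may apply (6). These two observations give
$$\mathbf 1*_{n,n,m}b=b,\qquad b*_{n,m,m}\mathbf 1\equiv b\pmod{O'_{n,m}}. \tag{7}$$

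**Lemma 2.** *The space $\mathcal O$ is a two-sided ideal of $\mathcal V$, and $\mathcal A=\mathcal V/\mathcal O$ is associative. The classes $e_n$ of $[\mathbf 1]_{nn}$ are orthogonal idempotents, and $e_n\mathcal Ae_m=A_{n,m}$.*

*Proof.* By (7), $\mathcal S\subset\mathcal V\mathcal S$. Let $S\in\mathcal S$ and $A,B\in\mathcal V$. Then $A(BS)\equiv(AB)S$ modulo $\mathcal S$, so $\mathcal V\mathcal S$ is a left ideal. The Teichmüller identity
$$(A,B,C)E=(AB,C,E)-(A,BC,E)+(A,B,CE)-A(B,C,E)$$
holds in every algebra, and shows that $SB\in\mathcal V\mathcal S$. Since $(AS)B\equiv A(SB)$ modulo $\mathcal S$, the space $\mathcal V\mathcal S$ is also a right ideal.

Thus $\mathcal B=\mathcal V/\mathcal V\mathcal S$ is an associative algebra. If $J$ is the image of $\mathcal O'$, then the image of $\mathcal O$ is $J+\mathcal BJ\mathcal B$. By the two formulas (7), this contains $J\mathcal B$ and $\mathcal BJ$, so it is an ideal. The assertions about $e_n$ also follow from (7). ∎

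## 3. Modules

We first rewrite the module axiom in one variable.

**Lemma 3.** *Let $Y_W:V\to\operatorname{Hom}(W,W((x^{1/T})))$ be linear, and fix $a,b,w,K$. An $F$ as in (M) exists if and only if, for every $d\in\Gamma$, there is $f_d\in W\otimes R^K$ with*
$$\iota_1f_d=(1+z)^\alpha\sum_{j\in\mathbb Z}(a_jb)(d)\,w\;z^{-j-1}, \tag{8}$$
$$\iota_\infty f_d=\sum_{k\in\Gamma}a(k)\,b(d-k)\,w\;x^k, \tag{9}$$
$$\iota_0f_d=\sum_{k\in\Gamma}b(d-k)\,a(k)\,w\;x^k. \tag{10}$$

*Proof.* A series in $W[[x^{1/T},y^{1/T}]][x^{-1},y^{-1}]$ has finitely many terms of each total degree. So, given $F$, we can write
$$x^\alpha y^\beta F=\sum_{d\in\Gamma}y^df_d(x/y),\qquad f_d\in W\otimes R^K. \tag{11}$$
The three expansions in (M) preserve total degree. After multiplication by $x^\alpha y^\beta$, their components of degree $d$ are (9), (10) and (8).

Conversely, suppose the $f_d$ are given. Choose $c$ with $a(k)w=b(k)w=0$ for $k<-c$. By (9) and (10), the exponents $k$ in $(x-1)^Kf_d$ satisfy $-c\le k\le d+c+K$. Hence each monomial $x^ky^{d+K-k}$ of $(x-y)^Ky^df_d(x/y)$ has both exponents at least $-c$. Therefore (11) defines an $F$ of the required form. ∎

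By Lemma 3 and (I), every subspace of a module that is stable under all $v(k)$ is a submodule. Likewise, submodules and quotients of bounded modules are bounded.

By an *$\mathcal A$-module* we mean a left module $M$ with $M=\bigoplus_ne_nM$.

**Proposition 4.**

1. *If $W$ is a bounded $(V,T)$-module, then the external direct sum $\Omega(W)=\bigoplus_n\Omega_n(W)$ is an $\mathcal A$-module, with $[v]_{nm}$ acting by $v(n-m):\Omega_m(W)\to\Omega_n(W)$.*
2. *The category of bounded graded $(V,T)$-modules and degree-preserving homomorphisms is isomorphic to the category of $\mathcal A$-modules. The isomorphism is given by $M(n)=e_nM$ and $v(n-m)w=[v]_{nm}w$ for $w\in M(m)$.*

*Proof.* (1) Let $w\in\Omega_m(W)$, and use Lemma 3 with $K=N$.

If $d<-m$, then (8) vanishes, so $f_d=0$. By (9), $a(k)b(l)w=0$ whenever $k+l<-m$. Thus $b(n-m)w\in\Omega_n(W)$.

Next put $d=n-m$ and $\lambda(v)=v(d)w$. The exponents in (9) are at most $n$, and those in (10) are at least $-m$. So $f_d\in W\otimes R^N_{n,m}$, and (8) is (4). Lemma 1 gives $\lambda(O^1_{n,m})=0$. Comparing (5) with (9) gives
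$$(a*_{n,p,m}b)(n-m)\,w=a(n-p)\,b(p-m)\,w .$$

For $b=\mathbf 1$, (9) gives $f_d=\lambda(a)x^d$. The coefficient of $z$ in (8) then reads $d\lambda(a)=\alpha\lambda(a)+\lambda(Da)$. Hence $\lambda(O^0_{n,m})=0$.

We have obtained a multiplicative map $\mathcal V\to\operatorname{End}\Omega(W)$ that kills $\mathcal O'$. Its target is associative, so it kills $\mathcal O$.

(2) If $M$ is bounded and graded, then $M(n)\subset\Omega_n(M)$, and $\bigoplus_nM(n)$ is an $\mathcal A$-submodule of $\Omega(M)$.

Conversely, let $M$ be an $\mathcal A$-module. Define $v(k)$ by the stated formula, with $v(k)M(m)=0$ for $k<-m$. Then $Y_M(v,x)w\in M((x^{1/T}))$. Since $(m-n)\mathbf 1\in O^0_{n,m}$, we have $\mathbf 1(k)=\delta_{k,0}$.

Let $w\in M(m)$ and $d\in\Gamma$. If $d<-m$, then the right sides of (8)–(10) vanish, and we take $f_d=0$. Otherwise put $n=m+d$, and apply Lemma 1 to $\lambda(v)=[v]_{nm}w$. Because $M$ is an $\mathcal A$-module,
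$$\lambda(a*_{n,p,m}b)=a(n-p)\,b(p-m)\,w,$$
and the same holds with $a,b$ exchanged. So (4), (5), (6) are exactly (8), (9), (10) for $f_d=f_{a,b}$. By Lemma 3, $M$ is a bounded graded module.

The two constructions are mutually inverse and give the same morphisms. ∎

## 4. Proof of Theorem A

**Part 1.** Lemma 2 gives the algebras $A_m=e_m\mathcal Ae_m$ and the bimodules $A_{n,m}=e_n\mathcal Ae_m$. Moreover,
$$O_{n,m}=\{v\in V: v(n-m)\,\Omega_m(W)=0\text{ for every bounded }W\}. \tag{12}$$
The inclusion $\subset$ is Proposition 4(1). For the other inclusion, apply $v(n-m)$ to $e_m$ in the module $W=\mathcal Ae_m$.

Let $m'=m-1/T\ge0$. Since $\Omega_{m'}(W)\subset\Omega_m(W)$, (12) gives $O_{m,m}\subset O_{m',m'}$. Both $a*_{m,m,m}b$ and $a*_{m',m',m'}b$ act on $\Omega_{m'}(W)$ as $a(0)b(0)$, so they agree modulo $O_{m',m'}$. This gives the surjection $A_m\to A_{m'}$.

**Part 2.** We have $M(U)=\mathcal Ae_m\otimes_{A_m}U$. This is an $\mathcal A$-module with $e_mM(U)=U$, so Proposition 4(2) applies. The last assertion is a case of the following fact.

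> **(F)** If $M$ is bounded and graded with $M(0)=0$, then $M(m)$ factors through $A_{m-1/T}$.

This is trivial for $m=0$. For $m>0$ it holds because $M(m)\subset\Omega_{m-1/T}(M)$.

**Part 3.** By Proposition 4(1), $\Omega_m(W)=e_m\Omega(W)$ is an $A_m$-module. An $A_m$-homomorphism $\sigma:U\to\Omega_m(W)$ induces the $\mathcal A$-homomorphism
$$M(U)\to\Omega(W),\qquad A\otimes u\mapsto A\sigma(u).$$
Compose it with the summation map $\Omega(W)\to W$, which commutes with all $v(k)$. The resulting extension is unique because $U$ generates $M(U)$.

**Part 4.** If $M$ is a simple $\mathcal A$-module and $0\ne w\in M(m)$, then $A_mw=e_m\mathcal Aw=M(m)$. So $M(m)$ is a simple $A_m$-module.

If $U$ is a simple $A_m$-module, every proper $\mathcal A$-submodule of $M(U)$ vanishes in degree $m$. The sum of all of them is therefore proper. Hence $M(U)$ has a unique simple quotient $L(U)$, and $L(U)(m)=U$. Any simple $M$ with $M(m)\cong U$ is a quotient of $M(U)$, so it is isomorphic to $L(U)$.

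Thus $M\mapsto M(m)$ is a bijection from simple $\mathcal A$-modules with $M(m)\neq0$ to simple $A_m$-modules. It remains to see that $L(U)(0)=0$ exactly when $U$ factors through $A_{m-1/T}$.

One direction is (F). For the other, suppose $U$ comes from an $A_{m-1/T}$-module $U'$. Raise all degrees of $L(U')$ by $1/T$. The result is a simple bounded graded module with $U$ in degree $m$, so it is $L(U)$. It vanishes in degree $0$.

Finally, it makes no difference in part 4 whether isomorphisms are required to preserve degrees. If $M$ is simple with $M(0)\ne0$, then $e_0\mathcal Aw\ne0$ for every nonzero homogeneous $w$. So $\Omega_0(M)=M(0)$. Every isomorphism between such modules preserves this generating subspace, and hence the grading. ∎

**Remark.** Sections 2–4 use only that $N(\alpha,\beta)$ is a symmetric integer-valued function with $N(0,\beta)\ge0$. Every such function therefore gives algebras for which Theorem A holds, with "bounded" referring to that function. If all $V_i$ are finite-dimensional, any $(V,T)$-module in which $K$ can be chosen independently of $w$ is covered by some such function.

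## 5. Agreement with Tanabe's formulas

We recall the definitions of [T, §3]. Write $m=l_1+i_1/T$, $p=l_2+i_2/T$ and $n=l_3+i_3/T$, with integers $l_j\ge 0$ and $0\le i_j<T$. Let $\delta(\cdot)$ be $1$ if its argument is true and $0$ otherwise. For $0\le s<T$ put
$$Q_s=\alpha-1+l_1+\delta(s\le i_1)+\tfrac sT,\qquad q_s=-l_1-l_3-\delta(s\le i_1)-\delta(T\le s+i_3)-1 .$$
Let $\tau$ delete all powers $z^j$ with $j\ge N$ from a Laurent series. Let $I_s$ be spanned by the $z^j$ with $j\ge N$ and the $\tau(z^j(1+z)^{Q_s})$ with $j\le q_s$.

In place of our $I$, Tanabe uses $\bigcap_sI_s$. In place of our $\Phi_p$, he uses a Laurent polynomial $\Phi$ constructed so that
$$\Phi\equiv\delta_{r,s}\;\tau\Big(\sum_{i=0}^{l_2}\binom{\mu}{i}z^{\mu-i}(1+z)^{Q_r}\Big)\pmod{I_s}\qquad(0\le s<T). \tag{13}$$
Here $0\le r<T$ is determined by $r/T\equiv p-n\pmod{\mathbb Z}$, and $\mu=q_r+1+l_2$.

**Lemma 5.** *We have $I=\bigcap_sI_s$. The solutions of (13) are exactly the permissible choices of $\Phi_p$ in (2).*

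*Proof.* Write $R^N_{n,m}=\bigoplus_sR_s$, where $R_s$ is spanned by those $(x-1)^{-N}x^k$ with $k\in-s/T+\mathbb Z$. The least element of this coset that is $\ge-m$ is $\alpha-Q_s$. The greatest element that is $\le n$ is
$$l_3+\delta(T\le s+i_3)-s/T=\alpha-Q_s-q_s-2 .$$
So $R_s$ has the basis
$$g_\ell=x^{\alpha-Q_s}(x-1)^\ell,\qquad -N\le\ell\le-q_s-2 .$$

Put $P_j=\tau(z^j(1+z)^{Q_s})$ for $j<N$, and $P_j=z^j$ for $j\ge N$. By triangularity these form a basis of $\mathbb C[z^{\pm1}]$. The terms deleted by $\tau$ pair to zero with $R^N$, so $\langle P_j,g_\ell\rangle=\delta_{j+\ell,-1}$. Hence $I_s$ is the annihilator of $R_s$, which proves the first claim.

For the second claim, we show that the right side of (13), paired with $f\in R_s$, gives the coefficient of $x^{n-p}$ in $\iota_\infty f$. For $s\ne r$ both quantities vanish.

Let $s=r$ and $f=g_\ell$. Put $i=\mu+\ell+1$, so that $i\le l_2$. The pairing equals $\binom\mu i$, read as $0$ if $i<0$. On the other hand, $n-p+l_2$ is the greatest element of $-r/T+\mathbb Z$ that is $\le n$. Therefore $n-p=\alpha-Q_r-\mu-1$, and the coefficient of $x^{n-p}$ in $\iota_\infty g_\ell$ is
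$$(-1)^i\binom\ell i=\binom{i-\ell-1}{i}=\binom\mu i. \qquad ∎$$

Thus Tanabe's products are among those allowed in §2.2, and (3) gives his spaces $O^T_{n,m}(V)$. The choice of $\Phi_p$ is immaterial. By (12), $O_{n,m}$ does not depend on it, and a different choice changes $a*_{n,p,m}b$ by an element of $O^1_{n,m}$. In particular, we do not need the determinant by which [T] selects a representative.

## 6. The boundedness condition

This section is not used in the proof of Theorem A.

The expansion $\iota_1$ detects the pole of $f_d$ at $t=1$. The factor $x-1=t^T-1$ also vanishes at the other $T$-th roots of unity, where the poles may have higher order. This is what [T, Remark 2.6] overlooks. For instance, when $T=2$, the function
$$\frac{1}{x^{1/2}+y^{1/2}}=\frac{x^{1/2}-y^{1/2}}{x-y}$$
expands in nonnegative powers of $x-y$, but it requires $K\ge1$.

### 6.1. Twisted modules are bounded

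Let $g$ be an automorphism of a vertex algebra with $g^T=1$, and let $W$ be a weak $g$-twisted module. We use the standard commutativity and associativity consequences of the twisted Jacobi identity (see [L1]). For large $K$, independent of $w$, the series $G(x,y)=(x-y)^KY_W(a,x)Y_W(b,y)w$ satisfies
$$G(x,y)=(x-y)^KY_W(b,y)Y_W(a,x)w,\qquad G(y+z,y)=z^KY_W(Y(a,z)b,y)w .$$
So (M) holds with $F=(x-y)^{-K}G$.

Now let the vertex algebra be $V$, let $g$ preserve its grading, and take $a$ to be an eigenvector of $g$. The exponents in (9) lie in a single coset $\rho+\mathbb Z$. Hence $x^{-\rho}f_d\in W\otimes\mathbb C[x^{\pm1},(x-1)^{-1}]$. By (8), its order at $x=1$ is at least $-N$. Thus $f_d\in W\otimes R^N$, and $W$ is bounded.

The same argument applies to every $(V,1)$-module. Direct sums of bounded modules are clearly bounded.

### 6.2. Proof of Theorem B, parts 1 and 2

For part 2, let $W'$ be the submodule generated by $\sigma(U)$. If $W'$ is bounded, apply Theorem A(3) to it. Conversely, if $\sigma$ extends, then $W'$ is a quotient of $M(U)$, so it is bounded.

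In part 1, one direction is Proposition 4. For the other, let $M$ be any simple graded module and let $0\ne w'\in M(p)$. By (8), (9) and (I), the spaces $\{v(n-p)w':v\in V\}$, for $n\in\Gamma_+$, form a graded submodule containing $w'$. Hence
$$M(n)=\{v(n-p)w':v\in V\}\qquad\text{for all }n. \tag{14}$$

Now suppose that $M(m)\neq 0$ is an $A_m$-module. Fix $0\ne w\in M(m)$ and put $\lambda_n(v)=v(n-m)w$. Whenever $\lambda_n(O_{n,m})=0$, the function $f_{a,b}$ of Lemma 1 equals the function $f_{n-m}$ of Lemma 3, because they have the same image under $\iota_1$. In that case (5) and (9) give
$$\lambda_n(a*_{n,p,m}b)=a(n-p)\lambda_p(b). \tag{15}$$

By hypothesis, this applies to $n=m$. For $v\in O_{p,m}$, Lemma 2 then gives
$$a(m-p)\lambda_p(v)=\lambda_m(a*_{m,p,m}v)=0\qquad\text{for all }a.$$
Since $M(m)\ne0$, (14) forces $\lambda_p(v)=0$.

So $\lambda_n(O_{n,m})=0$ for every $n$, and (15) holds for every $n$. The maps $\lambda_n$ therefore define a homomorphism of $(V,T)$-modules $\mathcal Ae_m\to M$, which is surjective by (14). Hence $M$ is bounded. ∎

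### 6.3. Proof of Theorem B, part 3

Let $V$ be the Heisenberg vertex operator algebra, freely generated by a vector $h$ of weight one with $h_jh=\delta_{j,1}\mathbf 1$ for $j\ge0$. Take $\Delta=0$ and $T=2$. As in [T, Example 2.3], we restrict a twisted module of a larger vertex algebra. Here the larger algebra has negative weights.

Let $C=\mathbb C[\epsilon,\xi]$ be the commutative vertex algebra with $D=\partial/\partial\xi$, graded by $\operatorname{wt}\epsilon=1$ and $\operatorname{wt}\xi=-1$. It has the graded module $\mathbb C[\epsilon]$, on which $c(\epsilon,\xi)$ acts by the field $c(\epsilon,x)$.

Let $V^{\mathrm{tw}}$ be the Fock space with modes $h_k$, $k\in\frac12+\mathbb Z$, satisfying $[h_k,h_l]=k\delta_{k+l,0}$. It is a twisted $V$-module for the automorphism $h\mapsto-h$ [FLM, Chapter 9]. Put
$$\widetilde V=V\otimes V\otimes V\otimes C,\qquad \widetilde W=V\otimes V\otimes V^{\mathrm{tw}}\otimes\mathbb C[\epsilon].$$
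Then $\widetilde W$ is a $\frac12\mathbb Z_{\ge0}$-graded twisted $\widetilde V$-module. Its degree zero part is spanned by the product $w$ of the vacuum vectors.

Let $h^1,h^2,h^3$ be the three copies of $h$, and put $u=h^2+\sqrt{-1}\,h^3$. In $\widetilde V$ we have $u_ju=0$ for $j\geq0$. On $\widetilde W$ we have
$$[u_k,u_l]=(-1)^{2k}k\,\delta_{k+l,0}\qquad(k,l\in\tfrac12\mathbb Z).$$
The vector $u$ and the algebra $C$ generate a commutative vertex subalgebra that commutes with $h^1$. Hence, for $\nu\in\{0,1\}$, the assignment
$$h\longmapsto h^1+Du\otimes\epsilon^\nu\xi^{\nu+1}$$
defines a weight-preserving homomorphism $V\to\widetilde V$. By the first paragraph of §6.1, it makes $\widetilde W$ a graded $(V,2)$-module.

Let $W_\nu$ be the submodule generated by $w$. On it,
$$h(k)=h^1_{-k}+\epsilon^\nu(k-\nu-1)\,u_{\nu-k},$$
where $h^1_{-k}=0$ for $k\notin\mathbb Z$. Take $a=b=h$ and $d=2\nu$ in (9). In the monomial basis of $\widetilde W$, the coefficient of $\epsilon^{2\nu}w$ in $\iota_\infty f_{2\nu}$ is
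$$\delta_{\nu,0}\sum_{l\in\mathbb Z_{>0}}l\,x^{-l}\;+\;x^\nu\sum_{l\in\frac12\mathbb Z_{>0}}(-1)^{2l}(l-l^3)\,x^{-l}. \tag{16}$$
The first sum is the expansion of $x/(x-1)^2$. The second has the form $\sum_{j>0}c(j)(-1/t)^j$ with $c$ a cubic polynomial, so it has a pole of order four at $t=-1$. Since $N(1,1)=2$, neither $W_0$ nor $W_1$ is bounded.

**The correspondence fails without boundedness.** The module $W_0$ is generated by $W_0(0)=\mathbb Cw$. So it has a simple graded quotient $L$ with $L(0)=\mathbb Cw$. In $L$, the function $f_0$ is still given by (16). Thus $L$ is not bounded, and it is not a quotient of any $M(U)$. By Lemma 1, $O^1_{0,0}$ does not even annihilate $L(0)$.

**The universal property fails without boundedness.** Setting $\epsilon=0$ maps $W_1$ onto the ordinary module $V$, isomorphically in degree zero. So $U=W_1(0)$ is an $A_0$-module under $v\mapsto v(0)$. It generates the unbounded module $W_1$. By part 2, the inclusion $U\to\Omega_0(W_1)$ does not extend to $M(U)$. ∎

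**A numerical check.** The failure for $L$ can be seen on a single vector. Let
$$P=z^{-1}+11z^{-2}+34z^{-3}+40z^{-4}+16z^{-5}.$$
For $\alpha=\beta=1$,
$$\langle P,(x-1)^{-2}x^{k+1}\rangle=\tbinom k2+11\tbinom k3+34\tbinom k4+40\tbinom k5+16\tbinom k6=\frac{k^2(k^2-1)(4k^2-1)}{180}.$$
This vanishes for $k=0,\pm\frac12,\pm1$, so $h_Ph\in O^1_{0,0}$. However, (8) and (16) give, in $L$,
$$\sum_j(h_jh)(0)w\,z^{-j-1}=\Big(z^{-2}-\tfrac9{64}+\tfrac9{64}z-\tfrac{33}{256}z^2+\tfrac{15}{128}z^3-\tfrac{1755}{16384}z^4+\cdots\Big)w .$$
Hence $(h_Ph)(0)w=-\frac3{1024}w\ne0$.
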